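\documentclass[12pt]{amsart}
\usepackage{amssymb,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{claim}{Claim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Sets that force Bohr structure in sumsets]{Sets that force Bohr structure in sumsets with one dense summand}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Griesmer proved that $A+B$ is piecewise Bohr when $B$ has positive upper Banach density and $A$ has positive density along an equidistributed averaging sequence. We replace the hypothesis on $A$ by one that is necessary and sufficient. In particular, if $A+B$ is piecewise syndetic for every dense $B$, then it is piecewise Bohr for every dense $B$. We also find the best uniform lower bound for the measure of the Bohr set, and we construct a set which is not a set of recurrence although its sum with every dense set is thick. These results answer three questions of Griesmer.
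\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Sumsets with one dense summand}

Write $d^*(E)$ for the upper Banach density of $E\subset\Z$, and $d_*(E):=1-d^*(\Z\setminus E)$ for its lower Banach density. We call $E$
\begin{itemize}
\item \emph{dense} if $d^*(E)>0$;
\item \emph{thick} if it contains arbitrarily long intervals, and \emph{syndetic} if its complement is not thick;
\item \emph{piecewise syndetic} if $E+\{0,\dots,k\}$ is thick for some $k$;
\item \emph{piecewise Bohr} if it contains $H\cap\{n:n\alpha\in U\}$, where $H$ is thick, $(Z,\alpha)$ is a Kronecker system, and $U\subset Z$ is open and nonempty.
\end{itemize}
Here a \emph{Kronecker system} is a compact metric abelian group $Z$ with an element $\alpha$ generating a dense subgroup. Haar probability measure on $Z$ is denoted by $m$.

Jin \cite{J} discovered that a sum of two dense sets is piecewise syndetic, and Bergelson, Furstenberg, and Weiss \cite{BFW} improved this to piecewise Bohr. Griesmer allowed one summand to be sparse. Probability measures $\nu_j$ on $\Z$ form an \emph{equidistributed averaging sequence} if $\int e^{in\theta}\,d\nu_j(n)\to0$ for $0<\theta<2\pi$. For such a sequence put $d_\nu(A):=\limsup_j\nu_j(A)$.

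\begin{theorem}[\cite{G1}, Theorems 1.4 and 3.1]\label{old}
Let $(\nu_j)$ be an equidistributed averaging sequence and let $B$ be dense.
\begin{enumerate}
\item[1.] If $d_\nu(A)>0$, then $A+B$ is piecewise Bohr. For each $\eps>0$, the open set can be chosen with $m(U)>\max\{d_\nu(A),d^*(B)\}-\eps$.
\item[2.] If $d_\nu(A)=1$, then $A+B$ is thick.
\end{enumerate}
\end{theorem}

Versions of these theorems for other groups appear in \cite{BBF} and \cite{BF}. In $\Z$, the hypothesis of Part 2 is known not to be necessary. It suffices that every translate of $A$ be a set of recurrence, and \cite{G2} constructs such sets with $d_\nu(A)=0$ for every $(\nu_j)$. On the other hand, Bienvenu, Griesmer, Le, and L\^e \cite{BGLL} recently showed that it does not suffice for $A$ to be dense in the Bohr topology.

Question 5.4 of \cite{G1} asks for a description of the sets $A$ for which $A+B$ is always piecewise syndetic, or always piecewise Bohr. We show that these two classes are equal, and that the following notion of density identifies them.

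\begin{definition}
For $A\subset\Z$, let $\tau(A):=\inf\{d_*(A+C): C\subset\Z\text{ is syndetic}\}$.
\end{definition}

\begin{theorem}\label{main}
Let $A\subset\Z$.
\begin{enumerate}
\item[1.] If $\tau(A)>0$, then $A+B$ is piecewise Bohr for every dense $B$. If $\tau(A)=0$, then for every $\eps>0$ there is a set $B$ with $d^*(B)>1-\eps$ such that $A+B$ is not even piecewise syndetic.
\item[2.] $A+B$ is thick for every dense $B$ if and only if $\tau(A)=1$.
\end{enumerate}
\end{theorem}

The substance of the theorem is the first assertion of Part 1; the rest is elementary. For an individual sumset or other set, being piecewise Bohr is strictly more than being piecewise syndetic. For sets in general it is not even partition regular. Nevertheless we obtain the following.

\begin{corollary}\label{equiv}
If $A+B$ is piecewise syndetic for every dense $B$, then $A+B$ is piecewise Bohr for every dense $B$. Moreover, whenever such an $A$ is split into finitely many pieces, one piece has the same property.
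\end{corollary}

Question 5.1 of \cite{G1} has three parts. The second and third were answered negatively in \cite{BGLL}, and the analogue of the first for $\bigoplus_{\mathbb N}\Z/2\Z$ was answered negatively in \cite{G4}. Theorem \ref{main} settles the first part in $\Z$.

\begin{corollary}\label{bohrdense}
There is a set $A$, dense in the Bohr topology of $\Z$, such that for every $\eps>0$ some $B$ with $d^*(B)>1-\eps$ has $A+B$ not piecewise syndetic.
\end{corollary}

\subsection{The measure of the Bohr set}

We can also identify the best constant that may replace $d_\nu(A)$ in the quantitative part of Theorem \ref{old}. Put
$$\lambda(A):=\inf\{d^*(A+B): B\text{ is dense}\}.$$

\begin{theorem}\label{measure}
For every $A\subset\Z$ and every equidistributed averaging sequence,
$$d_\nu(A)\le\lambda(A)\le\tau(A).$$
If $\lambda(A)>0$, $B$ is dense, and $\eps>0$, then $A+B$ contains $H\cap\{n:n\alpha\in U\}$ for a thick set $H$ and an open set $U$ in a Kronecker system with
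$$m(U)>\max\{\lambda(A),d^*(B)\}-\eps.$$
For no $A$ can $\lambda(A)$ be replaced here by a larger number.
\end{theorem}

Thus Theorems \ref{main} and \ref{measure} together contain Theorem \ref{old}.

\subsection{Examples}

The proof in \cite{G1} shows that $\bigcup_{a\in A}T^aD$ is large in every ergodic system. In particular its measure is at least $d_\nu(A)$ whenever $\mu(D)>0$ \cite[Proposition 3.2]{G1}. Question 5.3 of \cite{G1} asks whether this union must have full measure when $A+B$ is always thick. The answer is no.

\begin{theorem}\label{example}
There is a set $A\subset\Z$ such that
\begin{enumerate}
\item[(i)] $A+B$ is thick for every dense $B$;
\item[(ii)] for every $\eps>0$ there are an ergodic system $(X,\mu,T)$ and a set $D$ with $\mu(D)>0$ and $\mu\bigl(\bigcup_{a\in A}T^aD\bigr)<\eps$.
\end{enumerate}
\end{theorem}

This set has $\tau(A)=\lambda(A)=1$, while $d_\nu(A)=0$ for every $(\nu_j)$ and some translate of $A$ is not a set of recurrence. So Theorems \ref{main} and \ref{measure} apply to sets satisfying neither of the earlier sufficient conditions.

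K\v r\'\i\v z \cite{K} found a dense set whose difference set contains no $C-C$ with $C$ syndetic. Griesmer \cite{G3} found one whose difference set contains no Bohr neighborhood of any integer. Every Bohr neighborhood contains a sum of two syndetic sets, so the next corollary strengthens both existence statements.

\begin{corollary}\label{difference}
There is a dense set $B$ such that $B-B$ contains no set $C+B'$ with $C$ syndetic and $B'$ dense.
\end{corollary}

\subsection{Outline of the article}

Section \ref{prelim} collects standard tools. In Section \ref{proofs} we reduce Theorem \ref{main} to Proposition \ref{key}, a statement about invariant measures on the shift space in which $A$ does not appear. We then prove that proposition and Theorem \ref{measure}. Section \ref{examples} contains the construction for Theorem \ref{example}, and Section \ref{questions} records what we leave open.

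\section{Preliminaries from ergodic theory}\label{prelim}

\subsection{The shift space}

Let $\Omega$ be the compact space of all subsets of $\Z$, with the shift $TS:=S-1$. For finite $F$ let $[F]:=\{S:F\subset S\}$, and abbreviate $[\{0\}]$ to $[0]$. The \emph{density} of a set is its limiting proportion in $[-M,M]$, when the limit exists.

Write $S\prec E$ if every finite subset of $S$ has a translate contained in $E$. This is finite embeddability; see \cite{D}. The relation is transitive, and $S\prec E$ implies $A+S\prec A+E$. If $S\prec E$ and $S$ is thick or piecewise syndetic, then so is $E$. The set $\Omega_E:=\{S:S\prec E\}$ is compact, $T$-invariant, and closed under taking subsets.

\begin{lemma}\label{corr}
\begin{enumerate}
\item[(i)] For every $B$, there is an ergodic measure $\mu$ on $\Omega_B$ with $\mu([0])=d^*(B)$.
\item[(ii)] If $\mu$ is an invariant probability measure on $\Omega$, then the sets of density at least $\mu([0])$ form a family of positive measure.
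\item[(iii)] Given finitely or countably many sets $B_i$, there is a set $B$ with $B\prec B_i$ for all $i$ and $d^*(B)\ge\prod_i d^*(B_i)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is the ergodic form of Furstenberg's correspondence principle \cite[Proposition 2.11]{G1}, and (ii) follows from the pointwise ergodic theorem. For (iii), sample $S_i\in\Omega_{B_i}$ independently from the measures in (i), and apply (ii) to the law of $\bigcap_iS_i$.
\end{proof}

\begin{lemma}\label{dual}
For every $A$, we have $1-\tau(A)=\sup\{d^*(B):A+B\text{ is not thick}\}$.
\end{lemma}

\begin{proof}
The set $A+B$ is disjoint from $-C$ exactly when $A+C$ is disjoint from $-B$. Also $A+B$ fails to be thick exactly when this happens for some syndetic $C$. For a given $C$, the largest admissible $B$ has $d^*(B)=1-d_*(A+C)$.
\end{proof}

\subsection{Bohr sets}

For a Kronecker system $(Z,\alpha)$, a set $Q\subset Z$, and $t\in Z$, put
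$$Q(t):=\{n\in\Z:t+n\alpha\in Q\}.$$
Note that $T(Q(t))=Q(t+\alpha)$. We use a translation invariant metric on $Z$. A \emph{Bohr neighborhood of $0$} is a set $U(0)$ with $U$ open and $0\in U$. Such sets are syndetic, and the intersection of two of them is another.

The next lemma is a variant of \cite[Corollary 2.10]{G1}. It shows that being piecewise Bohr passes from $S$ to $E$ when $S\prec E$.

\begin{lemma}\label{bohr}
Let $U\subset Z$ be open and nonempty.
\begin{enumerate}
\item[(i)] If $H$ is thick, then $U(0)\prec H\cap U(0)$.
\item[(ii)] If $U(t)\prec E$ and $\eps>0$, then $E\supset H\cap V(0)$ for a thick set $H$ and a nonempty open set $V$ with $m(V)>m(U)-\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), a thick set contains intervals $y_k+[-k,k]$ with $y_k\alpha\to0$. Any finite $F\subset U(0)$ has $y_k+F\subset H\cap U(0)$ for large $k$.

For (ii), choose $y_k$ with $y_k+(U(t)\cap[-k,k])\subset E$. Along a subsequence, $y_k\alpha\to z$. Choose a nonempty open $V_0$ with $\overline{V_0}\subset U$ and $m(V_0)>m(U)-\eps$. Take $V=V_0+z-t$, and let $H$ be the union of the intervals $y_k+[-k,k]$ over the large $k$ in the subsequence.
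\end{proof}

\subsection{The Kronecker factor}

In any invertible measure preserving system, ergodic or not, the closed span of the eigenfunctions is $L^2(\mathcal K)$ for an invariant $\sigma$-algebra $\mathcal K$. We use two standard facts; see \cite{EFHN}. Let $\eps>0$.
\begin{enumerate}
\item[(K1)] If $\mathcal H\subset L^2(\mathcal K)$ is totally bounded, then there is a Bohr neighborhood of $0$ whose elements $n$ satisfy $\|h\circ T^n-h\|_2<\eps$ for all $h\in\mathcal H$.
\item[(K2)] If $\mathbb E(h|\mathcal K)=0$ and $\mathcal H\subset L^2$ is totally bounded, then the set of $n$ with $\sup_{h'\in\mathcal H}|\langle h\circ T^n,h'\rangle|>\eps$ has density $0$.
\end{enumerate}
Both are usually stated for single functions, and extend to totally bounded families by passing to a finite net. For an ergodic measure on $\Omega$, the algebra $\mathcal K$ is generated by a factor map onto a Kronecker system.

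\section{Proof of Theorems \ref{main} and \ref{measure}}\label{proofs}

\subsection{Reduction to a statement about invariant measures}

\begin{proposition}\label{key}
Let $\mu$ be an ergodic measure on $\Omega$ with $\mu([0])>0$, and let $c>0$. There is a compact set $\Phi\subset\Omega$ with $\mu(\Phi)>1-c$ and the following property. If every translate of a set $E\subset\Z$ contains a member of $\Phi$, then $E$ is piecewise Bohr.
\end{proposition}

We prove this in Subsection \ref{keyproof}, and first derive its consequences.

\begin{proof}[Proof of Theorem \ref{main}]
Part 2 is immediate from Lemma \ref{dual}.

Suppose that $c:=\tau(A)>0$ and that $B$ is dense. Take $\mu$ on $\Omega_B$ from Lemma \ref{corr}(i), and take $\Phi$ from Proposition \ref{key}. By the pointwise ergodic theorem there is $S\prec B$ such that $B_1:=\{n:T^nS\in\Phi\}$ has density greater than $1-c$. By Lemma \ref{dual}, $A+B_1$ contains intervals $y_k+[-k,k]$ for all $k$.

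If $y=a+n$ with $a\in A$ and $n\in B_1$, then $T^y(A+S)$ contains $T^nS\in\Phi$. Let $E$ be a limit point of the sets $T^{y_k}(A+S)$. Since $\Phi$ is compact, every translate of $E$ contains a member of $\Phi$. Hence $E$ is piecewise Bohr. Since $E\prec A+S\prec A+B$, so is $A+B$.

Now suppose that $\tau(A)=0$, and let $0<\eps<1$. For each $k\ge1$, Lemma \ref{dual} gives $B_k'$ with $d^*(B_k')>1-\eps2^{-k}/(k+1)$ and $A+B_k'$ not thick. The set $B_k:=\{n:n+\{0,\dots,k\}\subset B_k'\}$ has $d^*(B_k)>1-\eps2^{-k}$. Lemma \ref{corr}(iii) gives $B$ with $d^*(B)>1-\eps$ and $B\prec B_k$ for all $k$. Then $A+B+\{0,\dots,k\}\prec A+B_k'$ for every $k$, so $A+B$ is not piecewise syndetic.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{equiv} and \ref{bohrdense}]
The first assertion of Corollary \ref{equiv} follows from Theorem \ref{main}. For the second, suppose that $A=A_1\cup\dots\cup A_r$, and that for each $i$ some dense $B_i$ has $A_i+B_i$ not piecewise syndetic. Choose a dense $B$ with $B\prec B_i$ for all $i$. No $A_i+B$ is piecewise syndetic. Piecewise syndeticity is partition regular, so $A+B$ is not piecewise syndetic either.

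By \cite[Section 1.3]{BGLL}, there are a set $A$ dense in the Bohr topology and a set $B$ with $d^*(B)>0$ such that $A+B$ is not piecewise Bohr. Theorem \ref{main} gives $\tau(A)=0$, and hence Corollary \ref{bohrdense}.
\end{proof}

\subsection{A focusing lemma}

Fix $\mu$ as in Proposition \ref{key}, and let $(Z,\alpha)$ be its Kronecker factor. Take the factor map $\pi$ to be Borel and to satisfy $\pi(TS)=\pi(S)+\alpha$ on an invariant Borel set $\Omega_0$ of full measure. We call $\pi(S)$ the \emph{phase} of $S$. Let $\mu=\int\mu_t\,dm(t)$ be the disintegration over $Z$. On $Y:=\Omega\times Z$ put $T(S,t):=(TS,t+\alpha)$.

The idea is to add independent samples of $\mu$, one at a time, to a set that is finitely embeddable in $E$. Suppose that a pattern can already be placed in $E$ at most of the positions $n_1,\dots,n_N$ simultaneously. Suppose also that a member of $\Phi$ inside $E$ must display a second pattern at many of these positions. Then the two patterns occur together somewhere. This resembles color focusing in proofs of van der Waerden's theorem.

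The positions must be chosen before $\Phi$, and so before the relevant phases are known. This is the reason for the family $\mathcal Q$ below.

\begin{lemma}\label{focus}
Let $\rho$ be an invariant probability measure on $Y$. Let $G\subset Y$ and $D\subset\Omega$ be Borel, let $\phi(t):=\mu_t(D)$, and let $0<\gamma<1$. Let $\mathcal Q$ be a nonempty family of Borel subsets of $Z$, totally bounded in $L^1(m)$, such that
\begin{equation}\label{hyp}
\rho\{(S,t)\in G:\ t\in Q,\ \phi(t)\ge4\gamma\}\ge\gamma\qquad\text{for all }Q\in\mathcal Q.
\end{equation}
Then there are an open set $O\subset Z$ and $r>0$ such that for every $\eta>0$ there are integers $n_1,\dots,n_N$ with the following properties.
\begin{enumerate}
\item[(a)] The set
$$X:=\bigl\{S\in\Omega_0:\ \pi(S)\in O,\ \#\{i:T^{n_i}S\in D\}\le\gamma N\bigr\}$$
has $\mu(X)<\eta$.
\item[(b)] For each $Q\in\mathcal Q$, there is a set of positive $\rho$-measure of points $y=(S,t)$ such that the $r$-ball about $t$ lies in $O$ and
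$$\#\{i:\ T^{n_i}y\in G,\ t+n_i\alpha\in Q\}\ge(1-\gamma)N.$$
\end{enumerate}
\end{lemma}

\begin{proof}
The $Z$-marginal of $\rho$ is $m$. Let $\mathcal K$ be the eigenfunction algebra of $(Y,\rho)$; the coordinate $t$ is $\mathcal K$-measurable. Put
$$K:=\{\mathbb E(1_G|\mathcal K)>0\},\qquad G^+:=G\cup(Y\setminus K),\qquad g:=\mathbb E(1_{G^+}|\mathcal K).$$
Then $G\subset K$ up to a null set, and $g>0$ almost everywhere. For $Q\in\mathcal Q$ let $J_Q:=K\cap(\Omega\times Q)$. The indicators of the $J_Q$ form a totally bounded subset of $L^2(\mathcal K)$.

\emph{Step 1: choice of $O$ and $r$.} Let $\eps:=\gamma^2/4$. By (K1), there is a Bohr neighborhood $\mathcal U$ of $0$ such that for all $n\in\mathcal U$ and $Q\in\mathcal Q$,
$$\rho(J_Q\setminus T^{-n}J_Q)\le\eps,\qquad\|\phi(\cdot+n\alpha)-\phi\|_1\le\eps.$$
Since $\mathcal U$ is syndetic, finitely many translates of the closure of $\mathcal U\alpha$ cover $Z$. That closure therefore contains a nonempty open set $V$. The function
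$$\bar\phi(t):=\frac1{m(V)}\int_V\phi(t+v)\,dm(v)$$
is continuous. It lies in the $L^2$-closed convex hull of $\{\phi(\cdot+n\alpha):n\in\mathcal U\}$, so $\|\bar\phi-\phi\|_1\le\eps$. Let $O:=\{\bar\phi>2\gamma\}$. Choose $r$ so that $O$ contains the $r$-ball about every point of $\{\bar\phi\ge3\gamma\}$.

\emph{Step 2: provisional positions.} Given $\eta$, choose $\xi>0$ with $16\xi^2<\eta\gamma^2$. Choose $N>\xi^{-2}$ and $p_1,\dots,p_N\in\mathcal U$, with repetition allowed, such that
$$\Bigl\|\frac1N\sum_i\phi(\cdot+p_i\alpha)-\bar\phi\Bigr\|_2<\xi.$$
Let $H_Q$ be the set of $y=(S,t)\in J_Q$ such that $\bar\phi(t)\ge3\gamma$ and $T^{p_i}y\in J_Q$ for at least $(1-\gamma)N$ indices $i$. By \eqref{hyp} and two applications of Markov's inequality,
$$\rho(H_Q)\ge\gamma-2\eps/\gamma=\gamma/2.$$
Since $g>0$ almost everywhere, it follows that
$$b:=\inf_{Q\in\mathcal Q}\int_{H_Q}\prod_{i=1}^Ng\circ T^{p_i}\,d\rho>0.$$
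The indicators of the $H_Q$ are totally bounded, because $\rho(H_Q\triangle H_{Q'})\le(N+1)\,m(Q\triangle Q')$.

\emph{Step 3: final positions.} Let $h:=1_D-\phi\circ\pi$. For $0\le j\le N$, once $n_1,\dots,n_j$ have been chosen, put
$$I_j(Q):=\int_{H_Q}\prod_{i\le j}1_{G^+}\circ T^{n_i}\prod_{i>j}g\circ T^{p_i}\,d\rho.$$
We choose $n_1,\dots,n_N$ in turn so that, for all $Q\in\mathcal Q$,
\begin{gather}
\|\phi(\cdot+n_j\alpha)-\phi(\cdot+p_j\alpha)\|_2<\xi,\qquad
\rho(T^{-n_j}J_Q\triangle T^{-p_j}J_Q)<\frac b{4N},\label{c1}\\
|\langle h\circ T^{n_j},h\circ T^{n_i}\rangle|<\xi^2\ \text{ for } i<j,\qquad
|I_j(Q)-I_{j-1}(Q)|<\frac b{4N}.\label{c2}
\end{gather}
By (K1), \eqref{c1} holds when $n_j-p_j$ lies in a suitable Bohr neighborhood of $0$. By (K2), the first part of \eqref{c2} holds for $n_j$ outside a set of density $0$. Finally, $I_j(Q)-I_{j-1}(Q)$ is the inner product of
$$(1_{G^+}-g)\circ T^{n_j}+\bigl(g\circ T^{n_j}-g\circ T^{p_j}\bigr)$$
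with a function from a totally bounded family that does not depend on $n_j$. The first term is controlled by (K2) and the second by (K1). A syndetic set is not contained in a set of density $0$, so a suitable $n_j$ exists.

These choices give $\|N^{-1}\sum_ih\circ T^{n_i}\|_2^2\le2\xi^2$, and hence
$$\Bigl\|\frac1N\sum_i1_D\circ T^{n_i}-\bar\phi\circ\pi\Bigr\|_2<4\xi.$$
On $X$ this difference exceeds $\gamma$ in absolute value, so Chebyshev's inequality gives (a).

We also have $I_N(Q)\ge3b/4$. By \eqref{c1}, there is a subset of $H_Q$ of measure at least $b/2$ on which, for every $i$, we have $T^{n_i}y\in G^+$, and $T^{n_i}y\in J_Q$ whenever $T^{p_i}y\in J_Q$. Since $G^+\cap J_Q\subset G\cap(\Omega\times Q)$, this gives (b).
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{keyproof}

Let $P:=\{t:\mu_t([0])>0\}$, a set of positive measure. Choose $t$ according to $m$, and then choose $S_1,S_2,\dots$ independently according to $\mu_t$. Let $\rho_\kappa$ be the law of $(S_1\cup\dots\cup S_\kappa,t)$ for $\kappa\ge0$. This is an invariant measure on $Y$. Since $\mu_t([\{n\}])=\mu_{t+n\alpha}([0])$ for almost every $t$,
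\begin{equation}\label{saturate}
S_1\cup S_2\cup\cdots=P(t)\quad\text{almost surely.}
\end{equation}

\medskip
\emph{Construction of $\Phi$.} Fix a countable base for the topology of $Z$. A \emph{datum} consists of integers $\kappa,l\ge0$, finite sets $F_0,F_1,F_2\subset\Z$, a basic open set $W\subset Z$, and a rational $\gamma\in(0,1)$. To a datum we associate
$$\rho=\rho_\kappa,\qquad G=[F_1]\times W,\qquad D=[F_2].$$
Consider the sets $\{t:F_0\subset Q(t)\}$, where $Q$ is a union of $l$ translates of $P$. Let $\mathcal Q$ consist of those that satisfy the inequality in \eqref{hyp}. This family is totally bounded, since $Z$ is compact and translation is continuous in $L^1(m)$. We discard the data for which $\mathcal Q$ is empty.

For each datum, Lemma \ref{focus} supplies $O$ and $r$. For each datum and each $k\in\mathbb N$, apply the lemma with some $\eta$ to get integers $n_i$ and an exceptional set $X$. There are countably many such pairs. We may therefore take the numbers $\eta$ so small that the union $X^*$ of all the sets $T^fX$ with $|f|\le k$ has measure less than $c/3$.

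Let $V_j$ be balls about $0$ in $Z$ with radii tending to $0$. For each Borel set $Q$, the functions
$$u\mapsto m(Q\cap(u+V_j))/m(V_j)$$
tend to $1_Q$ in $L^1(m)$. After passing to a subsequence of the $V_j$, we can find a compact $P_0\subset P$ of positive measure such that
\begin{equation}\label{denspt}
m(P\cap(u+V_j))/m(V_j)\to1\qquad\text{for every }u\in P_0.
\end{equation}
By ergodicity, $P_1:=\bigcup_{|n|\le L}(P_0+n\alpha)$ has measure greater than $1-c/3$ for some $L$. By Lusin's theorem, choose a compact set
$$\Phi\subset(\Omega_0\cap\pi^{-1}P_1)\setminus X^*$$
such that $\mu(\Phi)>1-c$ and $\pi$ is continuous on $\Phi$.

\begin{claim}
Let $\mathcal C\subset Y$ be compact, invariant, and closed under taking subsets in the first coordinate. Assume the following.
\begin{enumerate}
\item[($*$)] For each $r>0$ there is $k$ such that every $(S,t)\in\mathcal C$ admits $S^*\in\bigcup_{|f|\le k}T^{-f}\Phi$ with $\operatorname{dist}(\pi(S^*),t)<r$ and $(S\cup S^*,t)\in\mathcal C$.
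\end{enumerate}
Let $Q$ be a finite, possibly empty, union of translates of $P$. If $(Q(t),t)\in\mathcal C$ for almost every $t$, then $((Q\cup P)(t),t)\in\mathcal C$ for almost every $t$.
\end{claim}

\begin{proof}[Proof of the claim]
By \eqref{saturate} and the compactness of $\mathcal C$, it suffices to show for every $\kappa$ that
\begin{equation}\label{ind}
(Q(t)\cup S,t)\in\mathcal C\quad\text{for $\rho_\kappa$-almost every }(S,t).
\end{equation}
The case $\kappa=0$ is the hypothesis. Assume \eqref{ind} for $\kappa$. Choose $(S,t)$ according to $\rho_\kappa$, and choose $S'$ according to $\mu_t$, independently of $S$ given $t$. Consider an event
\begin{equation}\label{event}
F_0\subset Q(t),\qquad F_1\subset S,\qquad F_2\subset S',\qquad t\in W
\end{equation}
of positive probability, with $F_0,F_1,F_2$ finite and $W$ basic. We show that
\begin{equation}\label{goal}
(F_0\cup F_1\cup F_2,t')\in\mathcal C\quad\text{for some }t'\in W.
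\end{equation}

Since \eqref{event} has positive probability, the set $Q':=\{t:F_0\subset Q(t)\}$ satisfies \eqref{hyp} for some rational $\gamma$. Take $O$ and $r$ for the resulting datum, and take $k$ from ($*$) for this $r$. Let $n_1,\dots,n_N$ and $X$ be those attached to the datum and $k$.

By Lemma \ref{focus}(b) and \eqref{ind}, there is a point $(S_0,t_0)$ with three properties: $(Q(t_0)\cup S_0,t_0)\in\mathcal C$; the $r$-ball about $t_0$ lies in $O$; and at least $(1-\gamma)N$ indices $i$ satisfy
$$F_0\cup F_1\subset T^{n_i}(Q(t_0)\cup S_0),\qquad t_0+n_i\alpha\in W.$$
Apply ($*$) to $(Q(t_0)\cup S_0,t_0)$. The resulting $S^*$ has phase in $O$. It is not in $X$, because $\Phi$ avoids $T^fX$ for $|f|\le k$. So $F_2\subset T^{n_i}S^*$ for more than $\gamma N$ indices $i$. Some index belongs to both collections. Applying $T^{n_i}$ to $(Q(t_0)\cup S_0\cup S^*,t_0)\in\mathcal C$ and passing to a subset gives \eqref{goal}.

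There are only countably many events \eqref{event}, so almost every $(S,S',t)$ lies in none of the null ones. For such a triple, let $F_0,F_1,F_2$ increase to $Q(t),S,S'$, and let $W$ shrink to $t$. Then \eqref{goal} and compactness give $(Q(t)\cup S\cup S',t)\in\mathcal C$. This is \eqref{ind} for $\kappa+1$.
\end{proof}

\emph{Conclusion of the proof.} Suppose that every translate of $E$ contains a member of $\Phi$. Then
$$\bigl\{(E',(S_f)_{f\in\Z},t)\in\Omega_E\times\Phi^{\Z}\times Z:\ S_f\subset T^fE'\text{ for all }f\bigr\}$$
is nonempty and compact. It is invariant under the map
$$(E',(S_f),t)\mapsto(TE',(S_{f+1}),t+\alpha).$$
Let $M$ be a minimal subset. It projects onto $Z$. The function $\zeta:=\pi(S_0)-t$ is continuous on $M$, so $\Theta:=\zeta(M)$ is compact, and
\begin{equation}\label{cover}
Z=\pi(\Phi)-\Theta\subset P_1-\Theta.
\end{equation}

Let $\mathcal C$ be the set of $(S,t)$ such that $S\subset E'$ for some $(E',(S_f),t)\in M$. Say that $Q\subset Z$ is \emph{covered} if $(Q(t),t)\in\mathcal C$ for almost every $t$. The empty set is covered.

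Fix $z\in\Theta$ and put $\mathcal C_z:=\{(S,t+z):(S,t)\in\mathcal C\}$. We check ($*$) for $\mathcal C_z$. By minimality, for each $r>0$ there is $k$ such that every point of $M$ visits $\{\operatorname{dist}(\zeta,z)<r\}$ at some time $f$ with $|f|\le k$. For that $f$, the set $S^*:=T^{-f}S_f$ is contained in $E'$, and its phase $\pi(S_f)-f\alpha$ is within $r$ of $t+z$. Thus ($*$) holds.

Apply the claim to $\mathcal C_z$ and $Q+z$. It shows that if a finite union $Q$ of translates of $P$ is covered, then so is $Q\cup(P-z)$. Let $(z_i)$ be a dense sequence in $\Theta$. By induction and the compactness of $\mathcal C$, the set
$$Q_\infty:=\bigcup_i(P-z_i)$$
is covered. By continuity of translation in $L^1(m)$, $Q_\infty$ contains $P-z$ up to a null set for every $z\in\Theta$.

By \eqref{cover}, finitely many translates of the compact set $P_0-\Theta$ cover $Z$. Its interior $U$ is therefore nonempty. Let $v=u-z\in U$, with $u\in P_0$ and $z\in\Theta$. By \eqref{denspt},
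$$\frac{m(Q_\infty\cap(v+V_j))}{m(V_j)}\ge\frac{m(P\cap(u+V_j))}{m(V_j)}\to1.$$
As functions of $v$, the left sides tend to $1_{Q_\infty}$ in $L^1(m)$. Hence $U\setminus Q_\infty$ is null. For almost every $t$ we now have $U(t)\subset Q_\infty(t)\prec E$, and Lemma \ref{bohr} shows that $E$ is piecewise Bohr. \qed

\subsection{Proof of Theorem \ref{measure}}

We reduce to two dense summands. The choice of $B'$ below is that of Ellis's theorem \cite[Theorem 3.20]{F}.

\begin{lemma}\label{model}
For each $A$ there is a set $A'$ of density at least $\lambda(A)$ with the following property. For every dense $B$, there is a set $B'$ of density $d^*(B)$ such that $A'+B'\prec A+B$.
\end{lemma}

\begin{proof}
Write $\lambda=\lambda(A)$, and let $\Omega^*$ be the intersection of the sets $\Omega_{A+B}$ over all dense $B$. We claim that for each $k$, $\Omega^*$ contains a set $F\subset\{1,\dots,k\}$ with $|F|\ge\lambda k$.

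Suppose not. Then for each of the finitely many such $F$ there is a dense $B_F$ with $F\not\prec A+B_F$. Take a dense $B$ with $B\prec B_F$ for all $F$. Every interval of length $k$ contains at most $\lceil\lambda k\rceil-1$ elements of $A+B$. So $d^*(A+B)<\lambda$, a contradiction.

Average the point masses at $TF,\dots,T^kF$ and take a weak limit as $k\to\infty$. This gives an invariant measure on $\Omega^*$ assigning mass at least $\lambda$ to $[0]$. By Lemma \ref{corr}(ii), some $A'\in\Omega^*$ has density at least $\lambda$.

Given $B$, take $\mu$ from Lemma \ref{corr}(i). Almost every $B'\in\Omega_B$ has density $d^*(B)$ and has the following property. For each finite $F\subset B'$, the set $B'_F:=\{n:n+F\subset B'\}$ has density $\mu([F])>0$. For such $B'$ and $F$ we have $A'\prec A+B'_F$, and so
$$A'+F\prec A+B'_F+F\subset A+B'\prec A+B.$$
Every finite subset of $A'+B'$ lies in some $A'+F$, which proves the lemma.
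\end{proof}

\begin{proof}[Proof of Theorem \ref{measure}]
A set $H\cap U(0)$, with $H$ thick and $U$ open, has upper Banach density at least $m(U)$. This proves the optimality statement. Together with Theorem \ref{old}, it also gives $d_\nu(A)\le\lambda(A)$.

Take $A'$ and $B'$ from Lemma \ref{model}. If $d^*(B)>1-\lambda(A)$, their densities sum to more than $1$. Then $A'+B'=\Z$, so $A+B$ is thick. By Lemma \ref{dual}, $\lambda(A)\le\tau(A)$.

Finally, let $\lambda(A)>0$ and let $B$ be any dense set. Apply Theorem \ref{old} to $A'+B'$, with $\nu_j$ uniform on $[-j,j]$. Lemma \ref{bohr} transfers the conclusion to $A+B$ with an arbitrarily small loss in $m(U)$.
\end{proof}

\section{Examples}\label{examples}

As in \cite{K}, we glue together finite sets. Each finite set comes from a simplex in a torus. A small simplex barely enlarges a big one, yet it contains a translate of every short list of small vectors. The asymmetry of simplices was used for sums and differences by Gyarmati, Hennecart, and Ruzsa \cite{GHR}. The weights $\sqrt j$ below are suggested by the standard example showing a logarithmic gap in the Kannan--Lov\'asz estimate for covering radii; see \cite{RS}.

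\begin{lemma}\label{torus}
Let $k,N\in\mathbb N$ and $\delta,\eta\in(0,1]$. There are a torus $Z$, an element $g\in Z$, and compact sets $A_0,W_0\subset Z$ with $0\in A_0$ such that
\begin{enumerate}
\item[(i)] for each compact $B\subset Z$ with $m(B)\ge\delta$, the set $A_0+B$ contains $\{x+fg:0\le f<k\}$ for some $x$;
\item[(ii)] $m(A_0+W_0)<(1+\eta)\,m(W_0)$;
\item[(iii)] $W_0\cap(W_0+ng)=\emptyset$ for $1\le n\le N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\xi\in(0,1)$ with $e^\xi<(1+\eta)(1-\xi)$, and put $r:=\xi/k$. For $L$ and $J$ to be chosen, give $\R^J$ the norm
$$\|t\|:=L\Bigl(\sum_{j=1}^Jjt_j^2\Bigr)^{1/2}.$$

\emph{Step 1: the parameters.} For $\beta>0$, the number of $n\in\Z^J$ with $\sum_jjn_j^2\le R^2$ is at most
$$e^{\beta R^2}\prod_{j\ge1}\frac{1+e^{-\beta j}}{1-e^{-\beta j}}
=\exp\Bigl(\beta R^2+\sum_{s\text{ odd}}\frac{2}{s(e^{\beta s}-1)}\Bigr)
\le\exp\Bigl(\beta R^2+\frac{\pi^2}{4\beta}\Bigr).$$
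Taking $\beta=\pi/(2R)$ gives the bound $e^{\pi R}$. So we can fix $L$, independently of $J$, such that
\begin{equation}\label{latticesum}
\sum_{n\in\Z^J\setminus\{0\}}e^{-\|n\|/4}\le\sum_{R=1}^\infty e^{\pi(R+1)-LR/4}<\xi.
\end{equation}
Then fix $J$ so large that $H:=\sum_{j\le J}1/j$ satisfies $k^3L^2<\delta r^2H$.

Let $q:=2^J$, and index the coordinates of $\R^q$ by $\omega\in\{\pm1\}^J$. Define a linear map $v:\R^J\to\R^q$ by
$$v(t)_\omega:=2^{-J}L\sum_j\omega_j\sqrt j\,t_j.$$
By Khintchine's inequality, $\frac12\|t\|\le|v(t)|_1\le\|t\|$.

\emph{Step 2: the sets.} Let $\Delta_s:=\{x\in\R^q:x\ge0,\ \sum_\omega x_\omega\le s\}$. For $w\in\R^q$, write $w_+$ and $w_-$ for its positive and negative parts. The set $\Delta_q\cap(\Delta_q+w)$ is empty or is a translate of $\Delta_s$ with $s=q-\max\{|w_+|_1,|w_-|_1\}$. Its volume is therefore at most $e^{-|w|_1/2}\operatorname{vol}\Delta_q$. By \eqref{latticesum}, there is a compact set
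$$\widetilde W\subset\Delta_q\setminus\bigcup_{n\in\Z^J\setminus\{0\}}(\Delta_q+v(n)),\qquad\operatorname{vol}\widetilde W>(1-\xi)\operatorname{vol}\Delta_q.$$
Also $\Delta_\xi+\widetilde W\subset\Delta_{q+\xi}$, which has volume at most $e^\xi\operatorname{vol}\Delta_q$.

Extend $v(e_1),\dots,v(e_J)$ to a basis of $\R^q$ by vectors $u_i$. Take the $u_i$ so long that every vector of $\widetilde W-\widetilde W$ has all its $u_i$-coordinates in $(-1,1)$. Let $\Gamma$ be the lattice generated by the $u_i$ and by the vectors $v(n)$ with $n\in\Z^J$ and $\sum_jn_j\equiv0\pmod{N+1}$. Put $Z:=\R^q/\Gamma$. All the vectors $v(e_j)$ have the same image $g$ in $Z$. Let $A_0$ and $W_0$ be the images of $\Delta_\xi$ and $\widetilde W$.

Suppose that $w,w'\in\widetilde W$ and that $w-w'$ maps to $ng$, where $0\le n\le N$. Then $w-w'=v(n')$ for some $n'\in\Z^J$ with $\sum_jn'_j\equiv n\pmod{N+1}$. The choice of $\widetilde W$ forces $n'=0$, so $n=0$ and $w=w'$. This proves (iii). It also shows that $\widetilde W$ injects into $Z$, and (ii) follows.

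\emph{Step 3: proof of (i).} Let $\R^J$ act on $Z$ through $v$. Given $B$, define
$$\psi(x):=\max\bigl(0,\ \sup\{r-\|t\|:x-v(t)\in B\}\bigr).$$
This function is upper semicontinuous, equals $r$ on $B$, and satisfies $|\psi(x+v(t))-\psi(x)|\le\|t\|$. Averaging $\psi(x+v(t))$ against a smooth bump function in $t$ gives uniform approximations $\tilde\psi$. These are smooth along the action and obey the same Lipschitz bound. If $\partial_j$ denotes differentiation along $v(e_j)$, the Lipschitz bound says that
$$\sum_j\frac{(\partial_j\tilde\psi)^2}{L^2j}\le1.$$
For every $j$ we have
$$\tilde\psi(x+g)-\tilde\psi(x)=\int_0^1\partial_j\tilde\psi(x+sv(e_j))\,ds,$$
and so $\|\tilde\psi(\cdot+g)-\tilde\psi\|_2\le\|\partial_j\tilde\psi\|_2$. Square this, multiply by $1/(L^2j)$, sum over $j$, and let $\tilde\psi\to\psi$. We obtain
$$\|\psi(\cdot+g)-\psi\|_2^2\le L^2/H.$$

Consequently $m\{x\in B:\psi(x+fg)=0\}\le f^2L^2/(r^2H)$. The sum of these bounds over $0\le f<k$ is less than $\delta$. So there are $x\in B$ and $t_0,\dots,t_{k-1}\in\R^J$ with $\|t_f\|<r$ and $x+fg\in B+v(t_f)$.

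Put $w:=\sum_fv(t_f)_-$. Each vector $w+v(t_f)$ is nonnegative and has coordinate sum at most $kr=\xi$, so it lies in $\Delta_\xi$. Thus $x+w+fg\in A_0+B$ for $0\le f<k$.
\end{proof}

\begin{lemma}\label{finite}
Let $k,N\in\mathbb N$ and $\delta,\eta\in(0,1]$. There are nonempty finite sets $A,W\subset\Z$ such that
\begin{enumerate}
\item[(i)] $A+B$ contains $k$ consecutive integers whenever $d^*(B)\ge\delta$;
\item[(ii)] $|(A+W)\setminus W|\le\eta|W|$;
\item[(iii)] distinct elements of $W$ differ by more than $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Lemma \ref{torus}. For a small open ball $V$ about $0$, put $A_1:=A_0+V$ and $W_1:=W_0+V$. Choose $V$, and then an element $\alpha$ close to $g$ that generates a dense subgroup, so that:
\begin{itemize}
\item $m(\overline{A_1}+\overline{W_1})<(1+\eta)\,m(W_0)$;
\item $W_1\cap(W_1+n\alpha)=\emptyset$ for $1\le n\le N$;
\item $f(\alpha-g)\in V$ for $0\le f<k$.
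\end{itemize}
Let $A_\infty:=\{n:n\alpha\in A_1\}$.

If $d^*(B)\ge\delta$, then $m(\overline{B\alpha})\ge\delta$ by unique ergodicity. So the open set $A_1+\overline{B\alpha}=A_1+B\alpha$ contains $\{x+f\alpha:0\le f<k\}$ for some $x$. By openness we may take $x\in\Z\alpha$. Hence $A_\infty+B$ contains $k$ consecutive integers.

Next we show that $A:=A_\infty\cap[-j,j]$ satisfies (i) for some $j$. Otherwise, take a counterexample $B_j$ for each $j$, and take the measures on $\Omega_{B_j}$ from Lemma \ref{corr}(i). A weak limit of these gives $[0]$ mass at least $\delta$. It is concentrated on sets $S$ for which $A_\infty+S$ contains no $k$ consecutive integers. By Lemma \ref{corr}(ii), this contradicts the previous paragraph.

Finally let $W:=\{1\le n\le M:n\alpha\in W_1\}$, which satisfies (iii). As $M\to\infty$, equidistribution gives
$$|W|\ge(m(W_0)-o(1))M,\qquad|A+W|\le\bigl(m(\overline{A_1}+\overline{W_1})+o(1)\bigr)M.$$
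Since $0\in A$, (ii) holds for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{example}]
For $k\ge1$, choose $A_k$ and $W_k$ recursively by Lemma \ref{finite}, with parameters $k$, $\delta=1/k$, $\eta=2^{-k}$, and $N=N_k$. Here $N_1:=1$ and
$$W^{(k)}:=W_1+\dots+W_k,\qquad\ell_k:=1+\operatorname{diam}W^{(k)},\qquad N_{k+1}:=k\ell_k.$$
The set $A:=\bigcup_kA_k$ satisfies (i).

Let $F_k:=\{0,\ell_k,\dots,(k-1)\ell_k\}$. For $K\ge k$, the set $F_k+W^{(K)}$ has diameter less than $N_{K+1}$. By induction on $K$, every element of $F_k+W_1+\dots+W_K$ therefore has a unique representation. In particular
$$|W^{(K)}|=\prod_{i\le K}|W_i|,\qquad|F_k+W^{(K)}|=k|W^{(K)}|.$$
Lemma \ref{finite}(ii) now gives $|(A_k+W^{(K)})\setminus W^{(K)}|\le2^{-k}|W^{(K)}|$ for $k\le K$. Hence
$$|(A_1\cup\dots\cup A_K)+W^{(K)}|\le2|W^{(K)}|.$$

Fix $0<p<\min\{1,\eps/2\}$. Form a random set $\Xi$ by including each integer independently with probability $p/|W^{(K)}|$. Let $\mu_K$ be the law of $\Xi+W^{(K)}$, an invariant measure on $\Omega$. For $k\le K$,
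$$\mu_K\{S:0\in(A_1\cup\dots\cup A_k)+S\}\le2p,\qquad\mu_K\{S:0\notin F_k+S\}\le e^{-pk}.$$
These events are clopen, so the bounds pass to a weak limit $\mu$. Thus $\mu\{S:0\in A+S\}\le2p$, and the empty set is not an atom of $\mu$.

Almost every ergodic component of $\mu$ therefore gives $D:=[0]$ positive measure. Among these components, some give
$$\bigcup_{a\in A}T^aD=\{S:0\in A+S\}$$
measure at most $2p<\eps$. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{difference}]
Take $A$ from Theorem \ref{example}, and take a system from (ii) with $\eps=1$. By ergodicity, $D':=T^nD\setminus\bigcup_{a\in A}T^aD$ has positive measure for some $n$. For each $a\in A$, the set $T^{a-n}D'$ lies in $T^aD$, so it is disjoint from $D'$. Thus $A-n$ is not a set of recurrence.

For almost every $x$, the set $B:=\{j:T^jx\in D'\}$ is dense, and $B-B$ is disjoint from $A-n$. Now let $C$ be syndetic and $B'$ dense. The thick set $A-B'$ meets $C+n$, so $C+B'$ meets $A-n$. Hence $C+B'\not\subset B-B$.
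\end{proof}

\section{Questions}\label{questions}

When $\tau(A)>0$, the proof of Theorem \ref{main} gives no lower bound on the measure of the Bohr set. By Theorem \ref{measure}, a positive bound independent of $B$ exists exactly when $\lambda(A)>0$. We have not decided the following.

\begin{question}
Is there a set $A$ with $\tau(A)>0$ and $\lambda(A)=0$?
\end{question}

Our arguments use commutativity, whereas the theorem for two dense summands holds in every countable amenable group \cite{BBF}.

\begin{question}
Does Corollary \ref{equiv} hold for product sets in countable amenable groups?
\end{question}

\end{document}
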